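\documentclass[reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[top=1in, bottom=1.25in, left=1.10in, right=1.10in]{geometry}
\usepackage{hyperref}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\bff}{\mathbf{f}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\bphi}{\bm{\varphi}}
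\newcommand{\bPsi}{\bm{\Psi}}
\newcommand{\bbeta}{\bm{\beta}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\bbE}{\mathbb{E}}
\newcommand{\bbS}{\mathbb{S}}
\newcommand{\bbT}{\mathbb{T}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\hf}{\widehat{f}}
\newcommand{\tf}{\widetilde{f}}
\newcommand{\ou}{\overline{\mathbf{u}}}
\newcommand{\nabq}{\nabla_{\mathbf{q}}}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\curl}{curl}

\begin{document}

\title[A short proof for the beam-polymeric fluid interaction system]
{A short proof of local strong well-posedness for the beam-polymeric fluid interaction system}
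\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the theorem of Breit and Mensah on the existence of a unique local strong solution for an incompressible FENE dumbbell fluid with centre-of-mass diffusion, enclosed by a viscoelastic shell of general geometry. In suitable variables the pressure drops out of the nonlinear terms, and shell, solvent and solute form one parabolic equation in a fixed Hilbert space. We solve this equation by a single fixed-point argument, which uses only the differentiability of the nonlinearity at a fixed time.

The original statement lacks three conditions on the data. We prove that they are necessary and that they do not follow from the original hypotheses. Under these conditions we obtain all the regularity originally asserted.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation}
A dilute polymer solution in a vessel with a flexible wall involves three coupled objects: the wall, the solvent and the dissolved chains. Strong solutions for such systems are usually built by solving for these objects separately and then iterating between them. Each iteration needs its own estimates on a moving domain, and the proofs become long. If the wall is viscoelastic and the chains diffuse in space, however, all three equations are parabolic. The purpose of this paper is to use this fact to treat them at once.

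\subsection{The model}
We study the system of \cite{BM} and, as is done there, set all physical constants to $1$. Let $I=(0,T)$ and let $\omega$ be the two-dimensional torus. The boundary of a smooth bounded domain $\Omega\subset\R^3$ is parametrised by an embedding $\bphi:\omega\to\R^3$ and has outer unit normal $\bn$. A displacement $\eta$ moves it to the surface $\bphi_\eta=\bphi+\eta\bn$, which bounds the fluid domain $\Omega_\eta$. We write $\bN_\eta=\pm\partial_1\bphi_\eta\times\partial_2\bphi_\eta$ for the outer normal of $\Omega_\eta$ multiplied by the area element. The elongation $\bq$ of a dumbbell ranges over the ball $B=\{|\bq|^2<b\}\subset\R^3$, where $b>2$. The spring potential, the Maxwellian and the elastic stress are
\[
U(\bq)=-\frac b2\ln\Big(1-\frac{|\bq|^2}{b}\Big),\qquad
M=\frac{e^{-U}}{\int_Be^{-U}\dd\bq},\qquad
\bbS(\hf)=\int_BM\hf\,\nabq U\otimes\bq\dd\bq .
\]
The displacement $\eta$, the velocity $\bu$, the pressure $\pi$ and the probability density $M\hf$ are to satisfy
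\begin{align}
\partial_t^2\eta-\partial_t\Delta\eta+\Delta^2\eta&=g-\bn\cdot(\bbT\circ\bphi_\eta)\bN_\eta&&\text{in }I\times\omega,\label{shell}\\
\partial_t\bu+(\bu\cdot\nabla)\bu-\Delta\bu+\nabla\pi&=\bff+\Div\bbS(\hf)&&\text{in }I\times\Omega_\eta,\label{mom}\\
\Div\bu&=0&&\text{in }I\times\Omega_\eta,\label{cont}\\
\partial_t\hf+\bu\cdot\nabla\hf-\Delta\hf+\cL\hf&=\cD(\hf\,\nabla\bu)&&\text{in }I\times\Omega_\eta\times B.\label{FP}
\end{align}
Here $\bbT=\nabla\bu+\nabla\bu^\top-\pi\mathbb I+\bbS(\hf)$ and, for a scalar function $\phi$ and a matrix-valued function $\mathbb M$,
\[
\cL\phi=-M^{-1}\Div_\bq(M\nabq\phi),\qquad \cD\mathbb M=-M^{-1}\Div_\bq(M\,\mathbb M\bq).
\]
The boundary and initial conditions are
\begin{gather}
\bu\circ\bphi_\eta=(\partial_t\eta)\bn\quad\text{on }I\times\omega,\label{noslip}\\
\partial_{\bN_\eta}\hf=0\quad\text{on }\partial\Omega_\eta,\qquad
M\big(\nabq\hf-\hf(\nabla\bu)\bq\big)\cdot\bq=0\quad\text{on }\partial B,\label{FPbc}\\
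(\eta,\partial_t\eta,\bu,\hf)(0)=(\eta_0,\eta_\star,\bu_0,\hf_0).\label{init}
\end{gather}

\subsection{Bibliographical overview}
For a Newtonian fluid and a damped beam or plate, the parabolic character of the linearised system was exploited by Raymond \cite{Ra}. Local strong solutions are constructed in \cite{GHL,MT} for flat reference configurations, in \cite{MRR} for a cylinder, and in \cite{Br,BMSS} for general shells. Breit and Gaudin \cite{BG} have recently developed a theory for shells in critical Besov spaces.

For the FENE model in a fixed geometry we refer to \cite{BS} for weak solutions and to \cite{Mas} for strong solutions without centre-of-mass diffusion. The coupling with a shell was introduced by Breit and Mensah, who obtained weak solutions in \cite{BM1} and stated the local well-posedness of \eqref{shell}--\eqref{init} in \cite[Theorem 2.4]{BM}. Oldroyd-B fluids are treated by a similar decoupling strategy in \cite{Me}. We know of no proof of the theorem of \cite{BM} other than the original one.

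\subsection{Main result and novelties}
Our main result, Theorem \ref{thm:main}, is \cite[Theorem 2.4]{BM} with all the regularity asserted there, but with corrected hypotheses. A correction is unavoidable, because the theorem is false as printed. Its conclusion forces three properties of the data which are not assumed:
\begin{itemize}
\item the force $\bff$ has a square-integrable gradient;
\item the initial density $\hf_0$ satisfies the boundary conditions;
\item the initial value of $\partial_t\hf$ has a square-integrable gradient in $\bx$.
\end{itemize}
Proposition \ref{prop:nec} proves this and gives counterexamples. We add these three conditions and no others. Without the third one we still obtain a unique solution, with $\hf$ in the space in which the fixed point of \cite[Section 5]{BM} is taken.

The argument in \cite{BM} starts from the existence and stability results of \cite{BMSS}. It continues with higher-order estimates and a fixed point for the solvent-structure problem, then a chain of estimates and a maximum principle for the Fokker--Planck equation, and finally a second fixed point. We use none of these results. Our proof rests on three observations.

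First, we replace $\bu$ by its Piola transform and $\partial_t\eta$ by the corresponding flux through the shell. Conditions \eqref{cont} and \eqref{noslip} become fixed linear constraints, and the pressure enters \emph{both} \eqref{shell} and \eqref{mom} as their Lagrange multiplier. One orthogonal projection removes it.

Second, we keep \eqref{FP} in variational form. Then \eqref{FPbc} need not be imposed, and the whole system is one evolution equation with a fixed domain $X_1$ in a fixed space $X_0$.

Third, the data are so regular that we can look for a solution $z$ for which $(z,\partial_tz)$ is continuous in $X_1\times X_0$. It is then enough to know that the nonlinearity is $C^1$ on this space and that its derivative at the initial point is of lower order. This one fact gives the self-mapping property, the contraction property and uniqueness. The remaining regularity follows afterwards from linear theory.

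The individual tools are known. The Piola transform based at the initial configuration is used for beams by Badra and Takahashi \cite{BT}. Versions of the linear result, Proposition \ref{prop:MR}, appear in \cite{Ra,MRR,MT,BMSS,BG}, and \cite{BG} also works with a Leray projection for the coupled system. We include a short direct proof. Linearising at an initial value in the domain of the operator is the method of Da Prato and Grisvard, see \cite{DG} and \cite[Chapter 8]{Lu}. Contracting in a weak norm on a ball of a stronger norm is classical \cite{Maj} and is also done in \cite{BM}.

\section{Preliminaries and main results}\label{sec:prelim}

We write $F\lesssim G$ if $F\le CG$, we write $H^k$ for $W^{k,2}$, and we abbreviate $L^p(I;H^k)$, $H^l(I;H^k)$ and $C(\overline I;H^k)$ by $L^p_tH^k$, $H^l_tH^k$ and $C_tH^k$. Derivatives without a subscript act on $\bx$, or on $\by$ for functions on $\omega$, and $(\nabla\bu)_{ik}=\partial_ku_i$. On a moving domain, $\partial_t$ is the derivative at fixed $\bx$.

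Let $L>0$ be such that $\Lambda(\by,s)=\bphi(\by)+s\bn(\by)$ is a diffeomorphism of $\omega\times(-L,L)$ onto the $L$-neighbourhood $S_L$ of $\partial\Omega$. Its Jacobian $j(\by,s)>0$ is a polynomial in $s$ with smooth coefficients. For $\|\eta\|_{L^\infty}<L$, the domain $\Omega_\eta$ agrees with $\Omega$ outside $S_L$ and is given by $s<\eta(\by)$ inside $S_L$. Since $\partial_i\bphi_\eta=\partial_i\Lambda+(\partial_i\eta)\bn$, we have
\begin{equation}\label{nN}
\bn\cdot\bN_\eta=j(\cdot,\eta).
\end{equation}
We set $\Omega_0=\Omega_{\eta_0}$, $\bN_0=\bN_{\eta_0}$, $j_0=j(\cdot,\eta_0)$ and $a|_\omega=a\circ\bphi_{\eta_0}$.

Let $H^0_M=L^2(B;M\dd\bq)$, let $H^1_M$ be the corresponding Sobolev space, and let $H^{-1}_M$ be its dual. If $d$ is the distance to $\partial B$, then $M$ is comparable to $d^{b/2}$ and $|\nabq U|\lesssim1/d$. As $b/2>1$, Hardy's inequality in the radial variable gives $\|\phi/d\|_{H^0_M}\lesssim\|\phi\|_{H^1_M}$, cf.\ \cite{Mas}. Consequently $C_c^\infty(B)$ is dense in $H^1_M$, the embedding $H^1_M\subset H^0_M$ is compact, and the operators
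\begin{equation}\label{SD}
\bbS:H^0_M\to\R^{3\times3},\qquad \cD:H^l_M\to H^{l-1}_M\quad(l=0,1)
\end{equation}
are bounded. In particular, $\cL$ has an orthonormal basis of eigenfunctions $e_k$ with eigenvalues $\nu_k\ge0$. For a domain $O\subset\R^3$ we put
\[
\cH^{s,l}=H^s(O;H^l_M),\qquad \cH=\cH^{0,0},\qquad \cV=\cH^{1,0}\cap\cH^{0,1}.
\]
The norm of $\cH^{s,l}$ is $\|\cdot\|_{s,l}$, and $(\cdot,\cdot)$ denotes the inner product of $\cH$ or of $L^2$. The usual embedding, trace and product inequalities carry over to these spaces by expansion in the $e_k$.

We use classical elliptic regularity in the following form, see \cite[Theorem IV.6.1]{Ga} and \cite[Chapter 2]{Gr}. Let $O$ be bounded and of class $C^3$, and let $k\in\{0,1\}$. A weak solution of the Stokes system $-\Delta\bv+\nabla p=\mathbf h$, $\Div\bv=0$ satisfies
\begin{equation}\label{stokes}
\|\bv\|_{H^{k+2}(O)}+\|\nabla p\|_{H^k(O)}\lesssim\|\mathbf h\|_{H^k(O)}+\|\bv\|_{H^{k+3/2}(\partial O)}.
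\end{equation}
A weak solution of $a-\Delta a=h$ with homogeneous Neumann condition satisfies $\|a\|_{H^{k+2}}\lesssim\|h\|_{H^k}$. For $k=0$ this remains true for elliptic operators in divergence form with Lipschitz coefficients, and conormal data in $H^{1/2}(\partial O)$ may be added. The constants are uniform over the images of $O$ under a compact set of $C^3$-diffeomorphisms.

We turn to the data. Since the fluid domain is unknown, the force is prescribed on $\R^3$. The hypotheses of \cite{BM} are
\begin{equation}\tag{H1}\label{H1}
\begin{gathered}
\bff\in H^1(I;L^2_{\rm loc}(\R^3)),\qquad\bff(0)\in H^1(\Omega_0),\qquad g\in H^1(I;H^1(\omega)),\\
\eta_0\in H^5(\omega),\qquad\|\eta_0\|_{L^\infty}<L,\qquad\eta_\star\in H^3(\omega),\qquad 0\le\hf_0\in\cH^{1,0},\\
\bu_0\in H^3(\Omega_0),\qquad\Div\bu_0=0,\qquad\bu_0|_\omega=\eta_\star\bn,
\end{gathered}
\end{equation}
the condition that, as a distribution in $\Omega_0\times B$,
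\begin{equation}\tag{H2}\label{H2}
\tf_0:=\Delta\hf_0-\cL\hf_0-\bu_0\cdot\nabla\hf_0+\cD(\hf_0\nabla\bu_0)\in\cH,
\end{equation}
and the following compatibility condition. There is $\pi_0\in H^2(\Omega_0)$ such that the initial accelerations
\[
\mathbf a_0=\Delta\bu_0-\nabla\pi_0+\bff(0)+\Div\bbS(\hf_0),\qquad
\eta_2=\Delta\eta_\star-\Delta^2\eta_0+g(0)-\bn\cdot\bbT(0)|_\omega\bN_0
\]
satisfy
\begin{equation}\tag{H3}\label{H3}
\Div\big(\mathbf a_0-(\bu_0\cdot\nabla)\bu_0\big)=0,\qquad \mathbf a_0|_\omega=\eta_2\bn.
\end{equation}
The first identity and the $\bn$-component of the second form the boundary value problem by which $\pi_0$ is defined in \cite{BM}. The three missing conditions are
\begin{gather}
\bff\in L^2(I;H^1_{\rm loc}(\R^3)),\tag{N1}\label{N1}\\
\hf_0\in\cV,\qquad(\tf_0+\bu_0\cdot\nabla\hf_0,\phi)+(\nabla\hf_0,\nabla\phi)+(\nabq\hf_0-\hf_0(\nabla\bu_0)\bq,\nabq\phi)=0\quad\forall\phi\in\cV,\tag{N2}\label{N2}\\
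\tf_0\in\cH^{1,0}.\tag{N3}\label{N3}
\end{gather}
Condition \eqref{N2} is the variational way of saying that $\hf_0$ satisfies \eqref{FPbc}.

\begin{definition}[Strong solution]\label{def:strong}
We call $(\eta,\bu,\pi,\hf)$ a \emph{solution} on $I_*=(0,T_*)$ if the following holds.
\begin{itemize}
\item[(a)] We have $\|\eta\|_{L^\infty(I_*\times\omega)}<L$ and
\begin{align*}
\eta&\in W^{1,\infty}_tH^3\cap H^2_tH^1\cap H^3_tL^2\cap L^\infty_tH^4\cap L^2_tH^5,\\
\bu&\in W^{1,\infty}_tH^1\cap H^2_tL^2\cap H^1_tH^2\cap L^2_tH^3,\qquad \pi\in H^1_tH^1\cap L^2_tH^2,\\
\hf&\in W^{1,\infty}_t\cH\cap H^1_t\cV\cap L^\infty_t\cH^{1,0}\cap L^2_t(\cH^{2,0}\cap\cH^{1,1}).
\end{align*}
\item[(b)] Equations \eqref{shell}--\eqref{cont}, \eqref{noslip} and \eqref{init} hold almost everywhere. For almost every $t$ and all $\phi\in\cV$, taken over $\Omega_{\eta(t)}$,
\begin{equation}\label{FPweak}
(\partial_t\hf+\bu\cdot\nabla\hf,\phi)+(\nabla\hf,\nabla\phi)+(\nabq\hf-\hf(\nabla\bu)\bq,\nabq\phi)=0.
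\end{equation}
\end{itemize}
We call it a \emph{strong solution} if in addition
\begin{equation}\label{top}
\hf\in W^{1,\infty}_t\cH^{1,0}\cap H^1_t(\cH^{2,0}\cap\cH^{1,1}).
\end{equation}
\end{definition}

By integration by parts, \eqref{FPweak} amounts to \eqref{FP} and \eqref{FPbc}. By Reynolds' transport theorem, every solution is a weak solution.\footnote{The weak formulation displayed in \cite[Definition 2.2]{BM} omits the centre-of-mass diffusion, evidently by misprint. Its viscous term corresponds to the stress $\bbT$ without the summand $\nabla\bu^\top$. This summand only produces a lower-order term below, and our proof applies verbatim if it is deleted from $\bbT$.} The regularity of a strong solution is exactly that of \cite[Definition 2.3]{BM}. The space for $\hf$ in (a) is the space $X$ of \cite[Section 5]{BM}.

\begin{theorem}\label{thm:main}
Suppose that \eqref{H1}--\eqref{H3}, \eqref{N1} and \eqref{N2} hold. Then there is $T_*>0$ such that \eqref{shell}--\eqref{init} has a unique solution on $(0,T_*)$, and $\hf\ge0$. If \eqref{N3} holds as well, this is a strong solution.
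\end{theorem}

\begin{proposition}\label{prop:nec}
Suppose that \eqref{H1}--\eqref{H3} hold and that a strong solution exists on some interval $I_*$. Then $\bff\in L^2(I_*;H^1(\Omega_\eta))$, and \eqref{N2} and \eqref{N3} hold. None of these three properties follows from \eqref{H1}--\eqref{H3}.
\end{proposition}

\section{Solving the linearised problem}

\subsection{Transformation to the initial domain}\label{sec:trafo}
Note that $\Omega_0$ is of class $C^3$. Fix $\chi\in C_c^\infty(-L,L)$ with $\chi=1$ near the range of $\eta_0$. For a function $\zeta$ on $\omega$ we define
\[
(\cE\zeta)(\Lambda(\by,s))=\chi(s)\zeta(\by)\bn(\by),\qquad\cE\zeta=0\ \text{ outside }S_L,\qquad\bPsi=\mathrm{id}+\cE\zeta.
\]
The linear operator $\cE$ preserves $H^s$- and $C^k$-regularity, and $\bPsi(\Lambda(\by,s))=\Lambda(\by,s+\chi(s)\zeta(\by))$. We only consider $\|\zeta\|_{H^4}<\delta$, with $\delta$ so small that $\|\chi'\|_{L^\infty}\|\zeta\|_{L^\infty}\le1/2$. Then $\bPsi$ is a diffeomorphism of $\R^3$ which maps $\Omega_0$ onto $\Omega_\eta$, where $\eta=\eta_0+\zeta$. Put $\bF=\nabla\bPsi$ and $J=\det\bF$. Then $J$ is bounded above and below uniformly in $\zeta$. Since $\chi=1$ near $\partial\Omega_0$,
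\begin{equation}\label{bdry}
\bF|_\omega\bn=\bn,\qquad J|_\omega=\rho:=j(\cdot,\eta)/j_0.
\end{equation}

Our new unknowns are $p=\pi\circ\bPsi$ and $z=(\zeta,\xi,\bv,\psi)$, where
\begin{equation}\label{unknowns}
\zeta=\eta-\eta_0,\qquad\xi=\rho\,\partial_t\eta,\qquad\bv=J\bF^{-1}(\bu\circ\bPsi),\qquad\psi=\hf\circ\bPsi.
\end{equation}
The initial value of $z$ is $z_0=(0,\eta_\star,\bu_0,\hf_0)$. Piola's identity $\Div\bv=J(\Div\bu)\circ\bPsi$ and \eqref{bdry} turn \eqref{cont} and \eqref{noslip} into
\begin{equation}\label{constraint}
\Div\bv=0,\qquad\bv|_\omega=\xi\bn.
\end{equation}
We also use the following functions of $z$:
\begin{gather*}
\ou=J^{-1}\bF\bv,\qquad\bK=(\nabla\ou)\bF^{-1},\qquad\bG=\bF^{-1}\bF^{-\top},\\
\mathbf b=\bF^{-1}\cE(\rho^{-1}\xi),\qquad\mathbf c=\bF^{-1}\ou-\mathbf b,\qquad\bbeta=\mathbf c-J^{-1}\bG\nabla J.
\end{gather*}
Thus $\ou=\bu\circ\bPsi$ and $\bK=(\nabla\bu)\circ\bPsi$, and for any function $a$ on the moving domain
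\begin{equation}\label{chain}
(\partial_ta)\circ\bPsi=(\partial_t-\mathbf b\cdot\nabla)(a\circ\bPsi),\qquad
(\partial_ta+\bu\cdot\nabla a)\circ\bPsi=(\partial_t+\mathbf c\cdot\nabla)(a\circ\bPsi).
\end{equation}
We divide \eqref{shell} by $\rho$ and use \eqref{nN}. We multiply \eqref{mom} by $\bF^\top$, and we test \eqref{FPweak} with $(\phi/J)\circ\bPsi^{-1}$. With the notation $(\Div_\zeta\mathbb M)_i=\sum_{k,l}(\bF^{-1})_{lk}\partial_l\mathbb M_{ik}$, this gives the equivalent system
\begin{align}
\partial_t\zeta-\rho^{-1}\xi&=0,\label{T1}\\
\rho^{-1}\Big[(\partial_t-\Delta)(\rho^{-1}\xi)+\Delta^2(\eta_0+\zeta)+\bn\cdot\big(\bK+\bK^\top+\bbS(\psi)\big)|_\omega\bN_\eta\Big]-j_0\,p|_\omega&=\rho^{-1}g,\label{T2}\\
\bF^\top\Big[(\partial_t+\mathbf c\cdot\nabla)\ou-\Div_\zeta\big(\bK+\bbS(\psi)\big)\Big]+\nabla p&=\bF^\top(\bff\circ\bPsi),\label{T3}\\
\partial_t\psi-\Div(\bG\nabla\psi)+\cL\psi+\bbeta\cdot\nabla\psi-\cD(\psi\bK)&=0.\label{T4}
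\end{align}
Equation \eqref{T4} holds in $\cV'$, where $-\Div(\bG\nabla\psi)$ denotes the functional $\phi\mapsto(\bG\nabla\psi,\nabla\phi)$. In \eqref{T2} and \eqref{T3} we expand the time derivatives by the product rule and replace $\partial_t\zeta$ by $\rho^{-1}\xi$.

The pressure now occurs only through an element of the fixed space
\[
\mathcal P=\big\{(-j_0\,p|_\omega,\nabla p):p\in H^1(\Omega_0)\big\}\subset L^2(\omega)\times L^2(\Omega_0).
\]
As $j_0>0$, the norm of this element is equivalent to $\|p\|_{H^1}$. Hence $\mathcal P$ is closed, and its elements determine $p$ completely, including the additive constant. Let $\Pi$ be the orthogonal projection onto $\mathcal P^\perp$. For $k=1,2$, let $\bV^k$ be the space of pairs $(\xi,\bv)\in H^k(\omega)\times H^k(\Omega_0)$ satisfying \eqref{constraint}. By \eqref{nN} and Gauss' theorem, $\bV^k\subset\mathcal P^\perp$. We set
\[
X_1=H^4(\omega)\times\bV^2\times\cV,\qquad X_0=H^2(\omega)\times\mathcal P^\perp\times\cV'.
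\]
Applying $\Pi$ to the pair \eqref{T2}--\eqref{T3} removes the pressure without losing information. The system takes the form
\begin{equation}\label{abstract}
\Phi(z,\partial_tz)=\cF(t,z),\qquad z(0)=z_0,
\end{equation}
where $\Phi$ collects the left-hand sides and $\cF(t,z)=\big(0,\Pi(\rho^{-1}g(t),\bF^\top(\bff(t)\circ\bPsi)),0\big)$.

\subsection{Maximal regularity}
Define the bounded operator $\cA:X_1\to X_0$ by
\[
\cA z=\Big(-\xi,\ \Pi\big(-\Delta\xi+\Delta^2\zeta+\bn\cdot(\nabla\bv)|_\omega\bN_0,\ -\Delta\bv-\Div\bbS(\psi)\big),\ -\Delta\psi+\cL\psi\Big),
\]
with the last entry understood variationally. Let $\bbE_\tau=L^2(0,\tau;X_1)\cap H^1(0,\tau;X_0)$, with the norm $\|z\|_{L^2_tX_1}+\|\partial_tz\|_{L^2_tX_0}$.

For $\xi\in H^1(\omega)$ with $\int_\omega j_0\xi\dd\by=0$, let $\cW\xi$ be the solution of the Stokes system in $\Omega_0$ with zero force and boundary value $\xi\bn$. Then
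\begin{equation}\label{ext}
\|\cW\xi\|_{H^k(\Omega_0)}\lesssim\|\xi\|_{H^k(\omega)},\qquad k=0,1,2.
\end{equation}
For $k=1,2$ this is the energy estimate and \eqref{stokes}. For $k=0$, let $(\bw,r)$ solve the Stokes system with force $\cW\xi$ and zero boundary value, where $r$ has mean zero. Then $\|\cW\xi\|_{L^2}^2=-\int_\omega\xi\,\bn\cdot(\nabla\bw-r\mathbb I)|_\omega\bN_0\dd\by$, and by \eqref{stokes} this is $\lesssim\|\xi\|_{L^2}\|\cW\xi\|_{L^2}$.

\begin{proposition}\label{prop:MR}
There is $C_0$ with the following property. For $\tau\le1$ and $h\in L^2(0,\tau;X_0)$, the problem $\partial_tz+\cA z=h$, $z(0)=0$ has a unique solution in $\bbE_\tau$, and $\|z\|_{\bbE_\tau}\le C_0\|h\|_{L^2_tX_0}$.
\end{proposition}

\begin{proof}
By de Simon's theorem \cite{dS}, generators of analytic semigroups on Hilbert spaces have this property. It therefore suffices to find $\lambda_0\ge1$ such that, for $\operatorname{Re}\lambda\ge\lambda_0$, the operator $\lambda+\cA:X_1\to X_0$ is bijective and
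\begin{equation}\label{resolvent}
|\lambda|\|z\|_{X_0}+\|z\|_{X_1}\lesssim\|(\lambda+\cA)z\|_{X_0}.
\end{equation}
The equation for $\psi$ is decoupled, and the Lax--Milgram lemma solves it with the required bound. By \eqref{SD} we may then move $\Div\bbS(\psi)\in L^2$ to the right-hand side. It remains to find $\zeta\in H^4$, $\mathbf U=(\xi,\bv)\in\bV^2$ and $p\in H^1$ with
\begin{equation}\label{res}
\lambda\zeta-\xi=h_1,\qquad(\lambda-\Delta)\xi+\Delta^2\zeta+\ell=h_2,\qquad(\lambda-\Delta)\bv+\nabla p=\mathbf h_3,
\end{equation}
where $\ell=\bn\cdot(\nabla\bv-p\mathbb I)|_\omega\bN_0$ is the load on the shell. Put $\mathsf h=\|h_1\|_{H^2}+\|h_2\|_{L^2}+\|\mathbf h_3\|_{L^2}$.

\emph{Solvability.} If we test \eqref{res} with $\mathbf W=(\phi,\bw)\in\bV^1$, where $\phi\in H^2$, the load cancels:
\begin{equation}\label{resweak}
\lambda(\mathbf U,\mathbf W)+(\nabla\mathbf U,\nabla\mathbf W)+(\Delta\zeta,\Delta\phi)=(h_2,\phi)+(\mathbf h_3,\bw),\qquad\zeta=\lambda^{-1}(\xi+h_1).
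\end{equation}
Since $\lambda$ and $\lambda^{-1}$ have positive real part, the Lax--Milgram lemma gives a unique solution $\mathbf U\in\bV^1$ of \eqref{resweak} with $\xi\in H^2$. The choice $\phi=0$ and \eqref{stokes} give $\bv\in H^2$ and $p\in H^1$ satisfying the third equation in \eqref{res}. The choice $\bw=\cW\phi$ gives the second equation up to a multiple of $j_0$. We remove this multiple by adding a constant to $p$. Then $\zeta\in H^4$.

\emph{The estimate.} We bound everything by $E=|\lambda|\|\zeta\|_{H^2}$ and $\mathsf h$. The first equation gives $\|\xi\|_{H^2}\le E+\mathsf h$. Taking $\mathbf W=\mathbf U$ in \eqref{resweak} and using $\operatorname{Re}\lambda\ge0$, we get
\[
|\lambda|\|\mathbf U\|_{L^2}^2\lesssim\mathsf h\|\mathbf U\|_{L^2}+|\lambda|^{-1}E(E+\mathsf h),\qquad\text{so}\qquad|\lambda|\|\mathbf U\|_{L^2}\lesssim E+\mathsf h.
\]
Now \eqref{stokes} bounds $\|\bv\|_{H^2}+\|\nabla p\|_{L^2}$ by $C(E+\mathsf h)$. The mean of $p$ obeys the same bound, because $\int_\omega\ell\dd\by=\int_\omega(h_2-\lambda\xi)\dd\by$ and $j_0>0$. The trace theorem and the second equation in \eqref{res} yield
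\begin{equation}\label{load}
\|\ell\|_{H^{1/2}}+\|\zeta\|_{H^4}\lesssim E+\mathsf h.
\end{equation}
Finally, consider a Fourier mode on $\omega$ on which $-\Delta$ has the eigenvalue $\mu$. The corresponding coefficients satisfy
\[
(\lambda^2+\lambda\mu+\mu^2)\zeta_\mu=h_{2,\mu}-\ell_\mu+(\lambda+\mu)h_{1,\mu}.
\]
The polynomial on the left has the roots $\mu e^{\pm2\pi i/3}$, so its modulus is $\gtrsim(|\lambda|+\mu)^2$. Hence
\[
|\lambda|(1+\mu)|\zeta_\mu|\lesssim|h_{2,\mu}|+(1+\mu)|h_{1,\mu}|+|\lambda|^{-1/4}(1+\mu)^{1/4}|\ell_\mu|,
\]
that is, $E\lesssim\mathsf h+|\lambda|^{-1/4}\|\ell\|_{H^{1/2}}$. For large $\lambda_0$, this and \eqref{load} give $E\lesssim\mathsf h$, and \eqref{resolvent} follows.
\end{proof}

\begin{lemma}\label{lem:lift}
Every $z_1=(\zeta_1,\xi_1,\bv_1,\psi_1)\in H^3(\omega)\times\bV^1\times\cH$ is the initial value of some $w_*\in\bbE_1$.
\end{lemma}

\begin{proof}
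For the first and last components take $e^{t\Delta}\zeta_1$ and $e^{t(\Delta-\cL)}\psi_1$. Let $\xi=e^{t\Delta}\xi_1-\gamma(t)$, with $\gamma(t)\in\R$ chosen so that $\int_\omega j_0\xi\dd\by=0$. Then $\xi\in L^2_tH^2\cap H^1_tL^2$, and $\gamma(0)=0$ because $\Div\bv_1=0$. Let $\bv=\cW\xi+e^{-tA_S}(\bv_1-\cW\xi_1)$, where $A_S$ is the Stokes operator with Dirichlet condition. Its form domain contains $\bv_1-\cW\xi_1$, so \eqref{stokes} and \eqref{ext} give $\bv\in L^2_tH^2\cap H^1_tL^2$.
\end{proof}

\section{Regularity for the equation of the solute}

This section contains two linear lemmas. Both rest on the fact that $\cL$ commutes with operators acting on $\bx$. All equations are understood in $\cV'$.

\begin{lemma}\label{lem:ell}
Let $O$ be a bounded domain of class $C^3$, let $\bK\in H^1(O)$ and $h\in\cH$, and let $f\in\cV$ solve $(1-\Delta+\cL)f=h+\cD(f\bK)$. Then
\begin{align}
\|f\|_{2,0}+\|f\|_{1,1}&\lesssim(1+\|\bK\|_{H^1})^2\big(\|h\|_{0,0}+\|f\|_{1,0}\big),\label{ell1}\\
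\|f\|_{3,0}+\|f\|_{2,1}&\lesssim\|h\|_{1,0}+\|\bK\|_{H^2}\|f\|_{1,1},\label{ell2}
\end{align}
the latter whenever its right-hand side is finite.
\end{lemma}

\begin{proof}
Expand in products of the $e_k$ and the Neumann eigenfunctions of $1-\Delta$, whose eigenvalues we call $\mu_i\ge1$. The sum $\sum\mu_i^s(1+\nu_k)^l|f_{ik}|^2$ is comparable to $\|f\|_{s,l}^2$ for $0\le s\le1$, and by elliptic regularity it dominates $\|f\|_{s,l}^2$ for $s=2,3$. The operator $(1-\Delta+\cL)^{-1}$ divides the coefficients by $\mu_i+\nu_k$. It is therefore bounded as a map
\[
\cH^{1/2,-1}\to\cH^{1/2,1},\qquad\cH^{m,0}\to\cH^{m+2,0}\cap\cH^{m+1,1}\quad(m=0,1).
\]
We combine this with \eqref{SD} and the three-dimensional product rules
\[
H^1\cdot H^1\subset H^{1/2},\qquad H^1\cdot H^{1/2}\subset L^2,\qquad H^2\cdot H^1\subset H^1.
\]
The first rule gives $\|\cD(f\bK)\|_{1/2,-1}\lesssim\|\bK\|_{H^1}\|f\|_{1,0}$, and hence $\|f\|_{1/2,1}\lesssim\|h\|_{0,0}+\|\bK\|_{H^1}\|f\|_{1,0}$. The second gives $\|\cD(f\bK)\|_{0,0}\lesssim\|\bK\|_{H^1}\|f\|_{1/2,1}$, and hence \eqref{ell1}. The third gives $\|\cD(f\bK)\|_{1,0}\lesssim\|\bK\|_{H^2}\|f\|_{1,1}$, and hence \eqref{ell2}.
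\end{proof}

The next lemma is needed only for \eqref{top}. Let $\bG\in C^1_tL^\infty(\Omega_0)\cap L^\infty_tW^{1,\infty}(\Omega_0)$ be symmetric and uniformly positive definite. Let $A(t)$ be the operator of the form $\fa_t(a,\phi)=\int_{\Omega_0}(\bG(t)\nabla a\cdot\nabla\phi+a\phi)\dd\bx$ on $H^1(\Omega_0)$.

\begin{lemma}\label{lem:par}
Let $\bK\in L^2_tH^2$, $h\in L^2_t\cH$ and $h^\flat\in L^2_t\cH^{1,-1}$. Suppose that $w\in L^2_t\cV\cap H^1_t\cV'$ solves
\[
\partial_tw+Aw+\cL w=h+h^\flat+\cD(w\bK),\qquad w(0)\in\cH^{1,0}.
\]
Then $w\in C_t\cH^{1,0}\cap L^2_t(\cH^{2,0}\cap\cH^{1,1})$.
\end{lemma}

\begin{proof}
Suppose first that $\bK=0$. We claim that, for $m=0,1$,
\begin{equation}\label{parest}
\|w\|_{C_t\cH^{m,0}}+\|w\|_{L^2_t(\cH^{m+1,0}\cap\cH^{m,1})}\lesssim\|w(0)\|_{m,0}+\|h\|_{L^2_t\cH}+\|h^\flat\|_{L^2_t\cH^{m,-1}}.
\end{equation}
For $m=0$ this is the energy estimate, and the problem is uniquely solvable whenever the right-hand side is finite. For $m=1$, the coefficient $w_k$ of $e_k$ solves the scalar equation
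\[
\partial_tw_k+Aw_k+\nu_kw_k=h_k+h_k^\flat\in L^2_tL^2,\qquad w_k(0)\in H^1.
\]
The form $\fa_t$ is symmetric, coercive and Lipschitz in $t$. For such forms and such data, Lions' theorem \cite[Theorem 4.2]{ADLO} gives $w_k\in H^1_tL^2\cap C_tH^1$ and $Aw_k\in L^2_tL^2$. For two times $s,t$ we have, with $a=w_k(s)$ and $a'=w_k(t)$,
\[
\fa_t(a',a')-\fa_s(a,a)=\big(A(t)a'+A(s)a,\,a'-a\big)+(\fa_t-\fa_s)(a',a).
\]
Thus $\frac{\mathrm d}{\mathrm dt}\fa_t(w_k,w_k)=2(Aw_k,\partial_tw_k)+(\partial_t\fa_t)(w_k,w_k)$. We test the equation with $Aw_k$ and use $(h_k^\flat,Aw_k)=\fa_t(h_k^\flat,w_k)$. Young's inequality yields
\[
\frac{\mathrm d}{\mathrm dt}\fa_t(w_k,w_k)+\|Aw_k\|_{L^2}^2+\nu_k\fa_t(w_k,w_k)\lesssim\fa_t(w_k,w_k)+\|h_k\|_{L^2}^2+\frac{\|h_k^\flat\|_{H^1}^2}{1+\nu_k}.
\]
Since $\|w_k\|_{H^2}\lesssim\|Aw_k\|_{L^2}$, Gr\"onwall's lemma and summation over $k$ prove \eqref{parest}.

For general $\bK$ we have $\|\cD(w\bK)\|_{L^2_t\cH^{m,-1}}\lesssim\|\bK\|_{L^2_tH^2}\|w\|_{C_t\cH^{m,0}}$. Split the time interval into finitely many pieces on which $\|\bK\|_{L^2_tH^2}$ is small. On each piece, solving the equation with the last term frozen is a contraction both in $C_t\cH$ and in $C_t\cH^{1,0}$. The two fixed points coincide, and the first one is $w$. The claim now follows from \eqref{parest}.
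\end{proof}

\section{The fully coupled system}

In Sections \ref{sec:nonlin}--\ref{sec:reg} we assume \eqref{H1}--\eqref{H3}, \eqref{N1} and \eqref{N2}. We write \eqref{abstract} as
\begin{equation}\label{eq}
\partial_tz+\cA z=\cK(z):=\cN(z,\partial_tz)+\cF(t,z),\qquad\text{where}\quad\cN(z,z')=z'+\cA z-\Phi(z,z').
\end{equation}

\subsection{The nonlinearity and the initial values}\label{sec:nonlin}

\begin{lemma}\label{lem:N}
If $\delta$ is small enough, the following holds for $\|\zeta\|_{H^4}<\delta$.
\begin{itemize}
\item[(a)] The map $(z,z')\mapsto\cN(z,z')$ is $C^1$ from $X_1\times X_0$ to $X_0$, and $\cN(z_0,z')$ does not depend on $z'$. For every $z'\in X_0$ and $\varepsilon>0$ there is $C$ such that
\[
\|D\cN(z_0,z')(h,h')\|_{X_0}\le\varepsilon\|h\|_{X_1}+C\|h\|_{X_0}.
\]
\item[(b)] There is $m\in L^2(I)$ such that $\|\cF(t,z)-\cF(t,z^\sharp)\|_{X_0}\le m(t)\|z-z^\sharp\|_{X_0}$. If $z,\partial_tz\in\bbE_\tau$, then $\cF(\cdot,z)\in H^1_tX_0$ and $\|\frac{\mathrm d}{\mathrm dt}\cF(t,z(t))\|_{X_0}\le m(t)(1+\|\partial_tz(t)\|_{X_0})$.
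\end{itemize}
\end{lemma}

\begin{proof}
(a) Let $Y=H^{15/4}(\omega)\times H^{7/4}(\omega)\times H^{7/4}(\Omega_0)\times\cH^{3/4,0}$. By interpolation,
\begin{equation}\label{Y}
\|h\|_Y\le\varepsilon\|h\|_{X_1}+C(\varepsilon)\|h\|_{X_0}.
\end{equation}
The coefficients $\bF^{\pm1}$, $J^{\pm1}$, $\bG$, $\rho^{\pm1}$ and $\bN_\eta$ are built from $\zeta$ and $\nabla\zeta$ by products and inverses. Near $\zeta=0$ they are therefore smooth functions of $\zeta\in H^{15/4}$ with values in the Banach algebra $H^{11/4}$, which embeds into $C^1$ on $\overline\Omega_0$ and on $\omega$.

Write $z'=(\zeta',\xi',\bv',\psi')$. Before $\Pi$ is applied, the leading terms of \eqref{T1}--\eqref{T4} are
\begin{gather*}
\zeta'-\rho^{-1}\xi,\qquad\rho^{-2}(\xi'-\Delta\xi)+\rho^{-1}\Delta^2\zeta,\\
J^{-1}\bF^\top\bF(\bv'-\bG:\nabla^2\bv)-\bF^\top\Div_\zeta\bbS(\psi),\qquad\psi'-\Div(\bG\nabla\psi)+\cL\psi.
\end{gather*}
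They define a bounded linear map of $(z,z')\in X_1\times X_0$ into $X_0$ which depends smoothly on $\zeta\in H^{15/4}$. For $\zeta=0$ this map is $z'+\cA z$, except for the term $\bn\cdot(\nabla\bv)|_\omega\bN_0$. That term and all remaining terms are multilinear in $\xi,\bv,\psi$ and the coefficients, and they are bounded for $z\in Y$, as we now check.
\begin{itemize}
\item The functions $\xi$ and $\bv$, the coefficients and their first derivatives are bounded. In \eqref{T2} and \eqref{T3}, each remaining term contains at most one further factor. This factor is $\Delta^2\eta_0$, $\nabla\xi$, $\nabla\bv$, a second derivative of a coefficient, or the trace of $\nabla\bv$ or $\bbS(\psi)$. Each of these lies in $L^2$, since functions in $H^{3/4}(\Omega_0)$ have traces in $L^2(\omega)$.
\item In \eqref{T4} we have $\psi\bK\in\cH$, because $H^{3/4}(\Omega_0)\subset L^4$. Hence $\cD(\psi\bK)\in\cV'$. Moreover $\bbeta\in H^{7/4}\subset L^\infty\cap W^{1,4}$, so one integration by parts gives
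\[
|(\bbeta\cdot\nabla\psi,\phi)|\lesssim\|\bbeta\|_{H^{7/4}}\|\psi\|_{3/4,0}\|\phi\|_{1,0}.
\]
\end{itemize}
We have shown that $\cN(z,z')=\mathcal Q(\zeta)(z,z')+\mathcal R(z)$. Here $\mathcal Q$ is a smooth operator-valued function of $\zeta\in H^{15/4}$ with $\mathcal Q(0)=0$, and $\mathcal R$ is smooth from an open subset of $Y$ to $X_0$. As the first component of $z_0$ vanishes, $\|D\cN(z_0,z')(h,h')\|_{X_0}\lesssim\|h\|_Y$, and \eqref{Y} applies.

(b) The map $\bPsi$ is affine in $\zeta$, and its Jacobian is uniformly bounded below. Integrating along the segment from $\zeta$ to $\zeta^\sharp$ gives
\[
\|\bff\circ\bPsi-\bff\circ\bPsi^\sharp\|_{L^2}\lesssim\|\nabla\bff\|_{L^2}\|\zeta-\zeta^\sharp\|_{L^\infty},
\]
where the norms of $\bff$ are taken over a ball containing $\Omega\cup S_L$. Also $\|\bF-\bF^\sharp\|_{L^4}+\|\rho-\rho^\sharp\|_{L^\infty}\lesssim\|\zeta-\zeta^\sharp\|_{H^2}$. The time derivative is estimated in the same way, using $\partial_t(\bff\circ\bPsi)=(\partial_t\bff)\circ\bPsi+((\nabla\bff)\circ\bPsi)\,\cE\partial_t\zeta$. So we may take
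\[
m=C\big(\|\bff\|_{H^1}+\|\partial_t\bff\|_{L^2}+\|g\|_{L^2}+\|\partial_tg\|_{L^2}\big).\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:init}
We have $z_0\in X_1$, and there is $z_1\in H^3(\omega)\times\bV^1\times\cH$ with $\Phi(z_0,z_1)=\cF(0,z_0)$. If \eqref{N3} holds, the last component of $z_1$ lies in $\cH^{1,0}$.
\end{lemma}

\begin{proof}
The first claim follows from \eqref{H1} and \eqref{N2}. By \eqref{N2} and \eqref{ell1} we have $\hf_0\in\cH^{2,0}$, so $\mathbf a_0\in H^1(\Omega_0)$ and $\eta_2\in H^1(\omega)$. Put $\bw=\cE\eta_\star$ and $\theta=\partial_sj(\cdot,\eta_0)/j_0$. Differentiating \eqref{unknowns} formally at $t=0$ leads to the definition
\[
\zeta_1=\eta_\star,\qquad\xi_1=\eta_2+\theta\eta_\star^2,\qquad\bv_1=\mathbf a_0-(\bu_0\cdot\nabla)\bu_0+\curl(\bu_0\times\bw),\qquad\psi_1=\tf_0+\bw\cdot\nabla\hf_0.
\]
These functions have the asserted regularity, and $\Div\bv_1=0$ by \eqref{H3}. Expanding the curl, we find
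\begin{equation}\label{v1}
\bv_1=\mathbf a_0+((\bw-\bu_0)\cdot\nabla)\bu_0-(\bu_0\cdot\nabla)\bw+(\Div\bw)\bu_0.
\end{equation}
On the boundary, $\bw=\bu_0=\eta_\star\bn$, $(\bn\cdot\nabla)\bw=0$ and $\Div\bw=\theta\eta_\star$. Hence $\bv_1|_\omega=\xi_1\bn$ by \eqref{H3}, and $(\xi_1,\bv_1)\in\bV^1$.

At $(z,\partial_tz)=(z_0,z_1)$ we have $\mathbf c=\bbeta=\bu_0-\bw$ and $\partial_t(J^{-1}\bF)=\nabla\bw-(\Div\bw)\mathbb I$. Thus $\partial_t(\rho^{-1}\xi)=\eta_2$ and, by \eqref{v1}, $(\partial_t+\mathbf c\cdot\nabla)\ou=\mathbf a_0$. With $p=\pi_0$, equations \eqref{T2} and \eqref{T3} reduce to the definitions of $\eta_2$ and $\mathbf a_0$. Equation \eqref{T4} reduces to \eqref{N2}, and \eqref{T1} is clear.
\end{proof}

\subsection{Fixed-point argument}

\begin{proposition}\label{prop:fix}
There is $T_*>0$ such that \eqref{abstract} has a solution $z$ with $z,\partial_tz\in\bbE_{T_*}$, $\partial_tz(0)=z_1$ and $\|\zeta\|_{C_tH^4}<\delta$. Every solution in $C_tX_1\cap C^1_tX_0$ on an interval $[0,T']\subset[0,T_*]$ coincides with $z$.
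\end{proposition}

\begin{proof}
Let $\varepsilon=1/(4C_0)$, with $C_0$ from Proposition \ref{prop:MR}. By Lemma \ref{lem:N}(a) and the continuity of $D\cN$, there is an open ball $\mathcal O\subset X_1\times X_0$ about $(z_0,z_1)$ on which $\|\zeta\|_{H^4}<\delta$ and
\[
\|D\cN(z,z')(h,h')\|_{X_0}\le\varepsilon\big(\|h\|_{X_1}+\|h'\|_{X_0}\big)+C\|h\|_{X_0}.
\]
We add this constant $C$ to the function $m$ of Lemma \ref{lem:N}(b). Consider paths $z,z^\sharp\in\bbE_\tau$ with the same initial value such that $(z,\partial_tz)$ and $(z^\sharp,\partial_tz^\sharp)$ stay in $\mathcal O$. Since $\|z-z^\sharp\|_{C_tX_0}\le\tau^{1/2}\|z-z^\sharp\|_{\bbE_\tau}$, the mean value theorem gives
\begin{equation}\label{lip}
\|\cK(z)-\cK(z^\sharp)\|_{L^2_tX_0}\le\big(\varepsilon+\tau^{1/2}\|m\|_{L^2(I)}\big)\|z-z^\sharp\|_{\bbE_\tau}\le\frac1{2C_0}\|z-z^\sharp\|_{\bbE_\tau}
\end{equation}
for small $\tau$. If also $\partial_tz\in\bbE_\tau$, the chain rule gives
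\begin{equation}\label{der}
\|\partial_t\cK(z)\|_{L^2_tX_0}\le\varepsilon\|\partial_tz\|_{\bbE_\tau}+\|m\|_{L^2(0,\tau)}\big(1+\|\partial_tz\|_{C_tX_0}\big).
\end{equation}

Let $w_*$ be given by Lemma \ref{lem:lift}, and let
\[
\mathcal B_\tau=\Big\{z(t)=z_0+\int_0^tw\dd s\ :\ w\in\bbE_\tau,\ w(0)=z_1,\ \|w-w_*\|_{\bbE_\tau}\le1\Big\}.
\]
This set is nonempty, and by weak compactness it is closed in $\bbE_\tau$. If $\tau$ is small, every $z\in\mathcal B_\tau$ satisfies $\|\partial_tz\|_{\bbE_\tau}\le2$. Hence
\[
\|z(t)-z_0\|_{X_1}+\|\partial_tz(t)-z_1\|_{X_0}\le2\tau^{1/2},
\]
and $(z,\partial_tz)$ stays in $\mathcal O$. For $z\in\mathcal B_\tau$, let $w\in\bbE_\tau$ solve $\partial_tw+\cA w=\partial_t\cK(z)$ with $w(0)=z_1$, and put $\mathtt T(z)=z_0+\int_0^tw\dd s$. Proposition \ref{prop:MR}, applied to $w-w_*$, shows that $w$ exists. Together with \eqref{der} it gives
\[
\|w-w_*\|_{\bbE_\tau}\le C_0\Big(2\varepsilon+\|m\|_{L^2(0,\tau)}\big(2+\|z_1\|_{X_0}\big)+\|\partial_tw_*+\cA w_*\|_{L^2(0,\tau;X_0)}\Big)\le1
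\]
for small $\tau$. So $\mathtt T$ maps $\mathcal B_\tau$ into itself. By Lemma \ref{lem:init}, $\cK(z)(0)=z_1+\cA z_0$. Integrating the equation for $w$ in time therefore yields $(\partial_t+\cA)\mathtt T(z)=\cK(z)$. By Proposition \ref{prop:MR} and \eqref{lip}, $\mathtt T$ is a contraction in the norm of $\bbE_\tau$. Its fixed point solves \eqref{eq}, and we set $T_*=\tau$.

Let $z^\sharp\in C_tX_1\cap C^1_tX_0$ be another solution, and let $[0,t_0]$ be the largest interval on which $z^\sharp=z$. The time derivatives also agree at $t_0$. For $t_0>0$ this follows by continuity, and for $t_0=0$ it follows from \eqref{eq}, because $\cN(z_0,\cdot)$ is constant. If $t_0<T'$, both paths thus stay in $\mathcal O$ for a short time after $t_0$. On this time interval, Proposition \ref{prop:MR} and \eqref{lip} give $\|z-z^\sharp\|\le\frac12\|z-z^\sharp\|$ in the norm of $\bbE$. This contradicts the choice of $t_0$.
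\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}\label{sec:reg}
Let $z$ be the solution from Proposition \ref{prop:fix}. We use the embeddings $L^2_tH^{k+1}\cap H^1_tH^{k-1}\subset C_tH^k$ and $L^2_t\cV\cap H^1_t\cV'\subset C_t\cH$ without further mention.

\medskip\noindent\emph{Step 1: Regularity in time.}
The statement $z\in H^1_tX_1\cap H^2_tX_0$ means
\[
\zeta\in H^1_tH^4\cap H^2_tH^2,\qquad\xi,\bv\in H^1_tH^2\cap H^2_tL^2,\qquad\psi\in H^1_t\cV\cap H^2_t\cV'.
\]
In particular $\partial_t\eta\in C_tH^3$ and $\partial_t\psi\in C_t\cH$. The product rule gives
\begin{equation}\label{coeff}
\begin{gathered}
\bF^{\pm1},J^{\pm1},\bG\in H^1_tH^3\cap H^2_tH^1,\qquad\partial_t\eta=\rho^{-1}\xi,\ \ou\in H^1_tH^2\cap H^2_tL^2,\\
\mathbf b,\mathbf c,\bbeta\in H^1_tH^2,\qquad\bK\in H^1_tH^1.
\end{gathered}
\end{equation}
The proof of Lemma \ref{lem:N} applies equally before $\Pi$ is taken. So the terms of \eqref{T2}--\eqref{T3} that do not contain $p$ lie in $H^1_tL^2$, and by \eqref{abstract} they add up to an element of $\mathcal P$. This defines $p\in H^1_tH^1$ satisfying \eqref{T2}--\eqref{T3}. Inverting \eqref{unknowns}, we obtain $(\eta,\bu,\pi,\hf)$ satisfying Definition \ref{def:strong}(b), with $\|\eta\|_{L^\infty}<L$.

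\medskip\noindent\emph{Step 2: Regularity in space.}
We have $\bbT\circ\bPsi\in C_tH^1$, and $g$, $\partial_t^2\eta$ and $\partial_t\Delta\eta$ belong to $C_tH^1$. Hence \eqref{shell} gives $\Delta^2\eta\in C_tH^{1/2}$, and $\eta\in C_tH^{9/2}\subset C_tC^3$. The elliptic estimates of Section \ref{sec:prelim} thus hold on $\Omega_{\eta(t)}$ uniformly in $t$, and composition with $\bPsi$ preserves $H^k$ for $k\le3$.

We apply Lemma \ref{lem:ell} on $\Omega_{\eta(t)}$, with the matrix $\nabla\bu$ and with $h=\hf-\partial_t\hf-\bu\cdot\nabla\hf$. By \eqref{chain}, $h\circ\bPsi=\psi-\partial_t\psi-\mathbf c\cdot\nabla\psi\in L^\infty_t\cH$. So \eqref{ell1} gives
\begin{equation}\label{psi2}
\psi\in L^\infty_t(\cH^{2,0}\cap\cH^{1,1}).
\end{equation}
Now $\bff$, $\Div\bbS(\hf)$ and $\partial_t\bu+(\bu\cdot\nabla)\bu$ all lie in $L^2_tH^1$, and $\partial_t\eta\in C_tH^3$. By \eqref{stokes}, $\bu\in L^2_tH^3$ and $\pi\in L^2_tH^2$. Then \eqref{shell} gives $\eta\in L^2_tH^5$. Finally, $h\in L^2_t\cH^{1,0}$ by \eqref{psi2}, so \eqref{ell2} gives $\psi\in L^2_t(\cH^{3,0}\cap\cH^{2,1})$.

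We pass to time derivatives at fixed $\bx$ by \eqref{chain}. As $\mathbf b\in H^1_tH^2$, we get $(\partial_t\bu)\circ\bPsi\in L^2_tH^2\cap H^1_tL^2\subset C_tH^1$, hence $\partial_t^2\bu\in L^2_tL^2$. In the same way $\partial_t\pi\in L^2_tH^1$ and
\begin{equation}\label{diff}
\partial_t\psi-(\partial_t\hf)\circ\bPsi=\mathbf b\cdot\nabla\psi\in L^\infty_t\cH^{1,0}\cap L^2_t(\cH^{2,0}\cap\cH^{1,1}).
\end{equation}
This proves Definition \ref{def:strong}(a). Testing \eqref{FPweak} with $\hf_-=\min\{\hf,0\}$ gives $\frac{\mathrm d}{\mathrm dt}\|\hf_-\|_\cH^2\lesssim\|\nabla\bu\|_{L^\infty}^2\|\hf_-\|_\cH^2$, and so $\hf\ge0$.

\medskip\noindent\emph{Step 3: Proof of \eqref{top} under \eqref{N3}.}
Let $\fa_t$ and $A(t)$ be as in Lemma \ref{lem:par}. This is admissible, since $\bG\in C_tH^3\cap C^1_tH^2$ by \eqref{coeff}. The function $\partial_t\psi$ does not satisfy the conormal boundary condition, so we correct it by the solution $r$ of
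\[
A(t)r=-\Div\big((\partial_t\bG)\nabla\psi\big),
\]
understood variationally. By \eqref{coeff} and \eqref{psi2}, the field $(\partial_t\bG)\nabla\psi$ lies in $L^\infty_t\cV\cap H^1_t\cH$. Since $A$ acts on $\bx$ only and is $C^1$ in time, elliptic regularity gives
\begin{equation}\label{r}
r\in L^\infty_t(\cH^{2,0}\cap\cH^{1,1})\cap H^1_t\cH^{1,0}.
\end{equation}
Differentiating \eqref{T4} in time, we see that $w=\partial_t\psi+r\in L^2_t\cV\cap H^1_t\cV'$ solves the equation of Lemma \ref{lem:par} with
\[
h=\partial_t\big(r+\psi-\bbeta\cdot\nabla\psi\big),\qquad h^\flat=\cL r+\cD\big(\psi\,\partial_t\bK-r\bK\big).
\]
By \eqref{coeff}, \eqref{psi2} and \eqref{r}, we have $h\in L^2_t\cH$ and $h^\flat\in L^2_t\cH^{1,-1}$. Moreover $\bK\in L^2_tH^2$ by Step 2, and $w(0)=\psi_1+r(0)\in\cH^{1,0}$ by Lemma \ref{lem:init}. Hence $w\in C_t\cH^{1,0}\cap L^2_t(\cH^{2,0}\cap\cH^{1,1})$. Together with \eqref{r} and \eqref{diff}, this is \eqref{top}.

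\medskip\noindent\emph{Step 4: Uniqueness.}
Take any solution in the sense of Definition \ref{def:strong}. Then $\zeta=\eta-\eta_0\in C_tH^4\cap C^1_tH^2\cap C^2_tL^2$. As long as $\|\zeta\|_{H^4}<\delta$, the transformation of Section \ref{sec:trafo} applies. The chain rule and Definition \ref{def:strong}(a) give $\bu\circ\bPsi\in H^1_tH^2\cap H^2_tL^2$ and $\psi\in H^1_t\cV$. Thus $\xi,\bv\in C_tH^2\cap C^1_tL^2$, and \eqref{T4} shows that $\partial_t\psi\in C_t\cV'$. In other words,
\begin{equation}\label{class}
z\in C_tX_1\cap C^1_tX_0.
\end{equation}
By Proposition \ref{prop:fix}, this $z$ is the solution constructed above. For that solution $\|\zeta\|_{H^4}<\delta$ on $[0,T_*]$, so by continuity the two agree on the whole interval. The pressure is determined by \eqref{T2}--\eqref{T3}. \qed

\subsection{Proof of Proposition \ref{prop:nec}}
For a strong solution, every term in \eqref{mom} other than $\bff$ belongs to $L^2_tH^1$. Hence so does $\bff$.

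The derivation of \eqref{class} uses only Definition \ref{def:strong}, so \eqref{class} holds near $t=0$. Therefore $\hf_0\in\cV$, and \eqref{T4} holds at $t=0$. The function $(\partial_t\hf)\circ\bPsi=\partial_t\psi-\mathbf b\cdot\nabla\psi$ is continuous in $\cV'$, and by \eqref{top} it is bounded in $\cH^{1,0}$. Its initial value thus lies in $\cH^{1,0}$. Equation \eqref{T4} at $t=0$ is the identity in \eqref{N2}, with this initial value in place of $\tf_0$. Test functions with compact support show that the two are equal. This proves \eqref{N2} and \eqref{N3}.

For the counterexamples, take
\[
\eta_0=\eta_\star=g=0,\qquad\bu_0=0,\qquad\hf_0=\sigma(\bx),\qquad\bff=t\,\mathbf k(\bx),
\]
with $0\le\sigma\in H^2(\Omega)$ and $\mathbf k\in L^2(\R^3)$. Since $M\nabq U=-\nabq M$, integration by parts gives $\bbS(\hf_0)=\sigma\mathbb I$. With $\pi_0=\sigma$ we obtain $\bbT(0)=0$, $\mathbf a_0=0$ and $\eta_2=0$. Also $\tf_0=\Delta\sigma\in\cH$. So \eqref{H1}--\eqref{H3} hold for all such $\sigma$ and $\mathbf k$, and we make three choices.
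\begin{itemize}
\item If $\sigma=1$ and $\mathbf k$ fails to be in $H^1$ on a ball compactly contained in $\Omega$, then $\bff\notin L^2(I_*;H^1(\Omega_\eta))$ for any $I_*$ and any continuous $\eta$ with $\eta(0)=0$.
\item If $\mathbf k=0$ and $\sigma$ is smooth with $\partial_\bn\sigma\not\equiv0$, then \eqref{N2} fails.
\item If $\mathbf k=0$ and $\sigma\in H^2(\Omega)\setminus H^3(\Omega)$ is constant near $\partial\Omega$, then \eqref{N2} holds but \eqref{N3} fails.
\end{itemize}
In none of these cases does a strong solution exist. \qed

\end{document}
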